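\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\Pt}{\mathcal{P}_2(\Rd)}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title{Particle approximation for linear and fast diffusion equations via Liouville's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
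We give a short proof of the theorem of Carrillo, Esposito, Skrzeczkowski and Wu that deterministic particles driven by a mollified internal energy converge to the heat equation and to fast diffusion equations. The proof works directly with the particles. The mean divergence of their velocity field is the Fisher information of the mollified empirical measure, and Liouville's formula bounds its time integral by the entropy of the initial density. This replaces the JKO scheme, the flow interchange technique, geodesic convexity and Wasserstein stability, and one argument covers all the kernels. It also removes the compact support of the initial datum, reduces the doubly exponential numbers of particles to singly exponential ones, reaches every exponent $d/(d+2)<m\le 1$, and gives an explicit error bound for the heat equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the approximation by deterministic particles of the equation
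\begin{equation}\label{eq:local}
\partial_t\rho=\Delta\rho^m\quad\text{in }(0,T)\times\Rd,\qquad \frac{d}{d+2}<m\le1.
\end{equation}
Set $f(r)=r\log r$ if $m=1$ and $f(r)=r^m/(m-1)$ if $m<1$. Then \eqref{eq:local} is a continuity equation with velocity $-\nabla f'(\rho)$. This velocity has no meaning for an empirical measure $\mu$, so one takes a mollifier $V_\eps=\eps^{-d}V(\cdot/\eps)$ and uses instead
\begin{equation}\label{eq:uv}
v[\mu]:=-\nabla V_\eps*f'(u[\mu]),\qquad u[\mu]:=(1-\sigma)V_\eps*\mu+\sigma\mn .
\end{equation}
The fixed positive density $\mn$ keeps $u[\mu]$ away from the singularity of $f'$ when $V$ has compact support. For positive kernels one takes $\sigma=0$. The particle system is
\begin{equation}\label{eq:ode}
\dot x_i(t)=v[\mu_t](x_i(t)),\quad i=1,\dots,N,\qquad \mu_t:=\frac1N\sum_{j=1}^N\delta_{x_j(t)}.
\end{equation}

\smallskip
Schemes of this type go back to Oelschl\"ager \cite{Ol} and to Lions and Mas-Gallic \cite{LM} for $m=2$. Their variational theory for $m>1$ was developed in \cite{CCP,BE,CEW}, and rates for the nonlocal-to-local limit with $m=2$ can be found in \cite{CEFS,CGS}. Craig, Jacobs and Turanova \cite{CJT} reached linear and fast diffusion by regularising $f$ as well. For the scheme \eqref{eq:ode} itself, convergence to \eqref{eq:local} is the main result of Carrillo, Esposito, Skrzeczkowski and Wu \cite[Theorems 5.1 and 6.3]{CESW}, and it is this result that we prove again.

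Three recent works treat neighbouring problems with algebraic relations between $N$ and $\eps$. Kim and Park \cite{KP} consider $m\ge2$ and random initial positions. Deng, Gangbo and Wang \cite{DGW} study implicit schemes with a fixed time step. Agazzi, Bruno, Pasqualotto and Rigollet \cite{ABPR} approximate the heat equation with a Bessel kernel and no outer convolution, and analyse the particles on the circle. These results do not cover \eqref{eq:ode} with $m\le1$, and we know of no proof for it other than that of \cite{CESW}.

\smallskip
That proof passes through the nonlocal equation
\begin{equation}\label{eq:nonlocal}
\partial_t\rho+\dv(\rho\,v[\rho])=0 .
\end{equation}
Solutions of \eqref{eq:nonlocal} are built by the JKO scheme, estimated by flow interchange \cite{MMS}, and sent to the local limit with a commutator estimate and a refined Aubin--Lions theorem. They are then compared with the particles. This last step uses the superposition principle, a bound on the growth of supports, geodesic semiconvexity of the energy on compactly supported measures, and a Wasserstein stability estimate.

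\smallskip
We avoid \eqref{eq:nonlocal} and never compare two velocity fields. Take $\sigma=0$ and write $u_t=u[\mu_t]$, $v_t=v[\mu_t]$. Let $X_t$ be the flow of $v_t$, which moves the particles and also the points around them. The evenness of $V$ and Liouville's formula give
\begin{equation}\label{eq:idea}
\frac4m\int_0^T\!\!\int|\nabla u_t^{m/2}|^2\diff x\diff t=\int_0^T\!\!\int\dv v_t\diff\mu_t\diff t=\int\log\det DX_T\diff\mu_0 .
\end{equation}
If $\mu_0$ is replaced on the right by the density $\rho_0$ that it approximates, a change of variables bounds the integral by the entropy of $\rho_0$ and a moment. The replacement only needs Gr\"onwall's inequality for two trajectories of the same field. So the particles themselves satisfy a uniform gradient estimate (Proposition~\ref{prop:fisher}). Convergence follows by testing against the heat semigroup if $m=1$ (Theorem~\ref{thm:heat}), and by Rellich's theorem if $m<1$ (Theorem~\ref{thm:fast}).

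These two theorems contain those of \cite{CESW}, see Remarks~\ref{rem:heat} and~\ref{rem:fast}. They also allow data without compact support, Gaussian kernels and the whole range of $m$ in \eqref{eq:local}. The initial error has to be exponentially small in a power of $1/\eps$, and we do not obtain an algebraic scaling. The existence of solutions to \eqref{eq:nonlocal} that converge to \eqref{eq:local} comes out as a corollary.

\smallskip
Several ingredients are borrowed. Identity \eqref{eq:idea} is the Lagrangian form of the entropy dissipation used for the nonlocal equation in \cite{LM,BE,CEW,CESW}. For random particles, the entropy of the joint law on $\R^{dN}$ plays a related role in \cite{KP}. What we add is the use of \eqref{eq:idea} for a single deterministic configuration, whose entropy is infinite. The lower bounds on $u[\mu]$ in Lemma~\ref{lem:growth} are those of \cite[Appendix A]{CESW}. The commutator estimate in Lemma~\ref{lem:holder} is an $L^q$ version of \cite[Lemma 4.2]{CESW}, which descends from \cite{DL}. Following a coupling along characteristics is classical \cite{Do}, as is discarding the trajectories that leave a large ball \cite{CDL}. Everything we need from these sources is proved below.

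\smallskip
Section~\ref{sec:prelim} lists the assumptions, and Section~\ref{sec:estimates} proves the estimates on the particles. Sections~\ref{sec:heat} and~\ref{sec:fast} deduce convergence for $m=1$ and $m<1$. Section~\ref{sec:nonlocal} returns to \eqref{eq:nonlocal}. Uniqueness for the fast diffusion equation, which \cite{CESW} quotes from the literature, is proved in Appendix~\ref{sec:appendix} for exactly the class of solutions that arises here.

\section{Preliminaries}\label{sec:prelim}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $m_2(\mu)=\int|x|^2\diff\mu$. On the set $\Pt$ of probability measures with $m_2<\infty$ we use the $1$- and $2$-Wasserstein distances $d_1\le d_W$. Throughout, $T>0$, $0<\eps\le\frac12$, and $\rho_0\in\Pt$ is a density with $\rho_0\log\rho_0\in L^1(\Rd)$.

Let $p\in\{1,2\}$ and let $\mn$ be the probability density proportional to $e^{-\langle x\rangle^p}$. The kernel $V$ is an even probability density, and we are always in one of three cases:
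\begin{itemize}
\item[\textbf{(C)}] $m=1$, $0<\sigma\le\frac12$ and $V\in C^2_c(\Rd)$;
\item[\textbf{(G)}] $m=1$, $\sigma=0$ and $V=\mn$;
\item[\textbf{(F)}] $\frac d{d+2}<m<1$, $\sigma=0$ and $V=c\langle x\rangle^{-2\alpha}$ with $\alpha>\frac d2+1$.
\end{itemize}
In each case $m_2(V)<\infty$. So for $u=u[\mu]$, H\"older's inequality gives
\begin{equation}\label{eq:power}
\int u^\theta\le\Big(\int\langle x\rangle^2u\Big)^{\theta}\Big(\int\langle x\rangle^{-\frac{2\theta}{1-\theta}}\Big)^{1-\theta}\le C_\theta(1+m_2(\mu))^\theta,\qquad \frac d{d+2}<\theta<1.
\end{equation}

We need a growth exponent $b$ and an integrability exponent $q$. If $m=1$, put $b=p$ and $q=2$. If $m<1$, put $b=2\alpha(1-m)$ and fix $q\in(1,2)$ so close to $1$ that
\begin{equation}\label{eq:q}
\theta_q:=1-\frac{q(1-m)}{2-q}>\frac d{d+2}.
\end{equation}
Let $q'=q/(q-1)$. Then
\begin{equation}\label{eq:kernel}
\int|D^jV|\,\langle z\rangle^b\diff z<\infty\quad(j=0,1,2),\qquad \int_{\{V>0\}}|\nabla\log V|^{q'}\,V\diff z<\infty,
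\end{equation}
and in cases (G) and (F) the first bound also holds for $j=3$. For (G) this is clear. For (F) it follows from $2\alpha-b=2\alpha m>d$ and $|\nabla V|\le2\alpha V$. For (C) we use $|\nabla V|^2\le2\|D^2V\|_\infty V$, which follows from Taylor's formula and $V\ge0$.

Constants $C$ depend only on $d,m,q,T,\rho_0$ and an upper bound for $m_2(V)$. Constants $K\ge1$ may depend on $V$ as well. Neither depends on $\eps$, $\sigma$ or $N$. Put $\ell=1+|\log\sigma|$ in case (C) and $\ell=1$ otherwise. Our only hypothesis on the initial positions is
\begin{equation}\label{eq:close}
\delta:=d_W(\mu_0,\rho_0)\le\exp(-K_*\,\ell\,\eps^{-\kappa}),\qquad \kappa:=2+b+\frac{bq'}2,
\end{equation}
where $K_*$ is a sufficiently large constant of the second kind. If $m=1$, then $\kappa=2+2p$. We take $K_*$ so large that \eqref{eq:close} implies $\delta\le\eps$ and $\|\nabla V_\eps\|_\infty\delta\le1$, and we enlarge it once more in Proposition~\ref{prop:fisher}.

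For $m=1$ the solution of \eqref{eq:local} is $\rho_t=e^{t\Delta}\rho_0$. For $m<1$ we use the following notion.

\begin{defn}[Weak solution for $m<1$]\label{def:weak}
A weak solution of \eqref{eq:local} is a narrowly continuous curve $\rho:[0,T]\to\Pt$ such that $\rho_t$ has a density for a.e.\ $t$, $\rho^{m/2}\in L^2(0,T;H^1(\Rd))$, and
\[
\int\varphi\diff\rho_t-\int\varphi\diff\rho_0=\int_0^t\!\!\int\Delta\varphi\,\rho_s^m\diff x\diff s\qquad\text{for all }\varphi\in C_c^\infty(\Rd),\ t\in[0,T].
\]
\end{defn}

There is at most one such solution (Lemma~\ref{lem:unique}). We close the section with crude pointwise bounds on the velocity.

\begin{lem}[Growth of the velocity field]\label{lem:growth}
Let $m_2(\mu)\le M$, $u=u[\mu]$ and $v=v[\mu]$. There is a constant $K$, depending also on $M$, such that with $\Lambda(x):=K\ell\eps^{-2-b}\langle x\rangle^b$,
\[
|f'(u)|\le\eps^2\Lambda,\qquad |Dv|\le\Lambda,\qquad|\nabla\dv v|\le e^{\Lambda}.
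\]
\end{lem}

\begin{proof}
We have $u\le K\eps^{-d}$. In case (C), $u\ge\sigma\mn$. In the other cases $V$ is radially decreasing and $\mu$ gives mass at least $\frac12$ to $\{|y|^2\le2M\}$, so $u(x)\ge\frac12V_\eps(z)$ with $|z|=|x|+\sqrt{2M}$. This proves the first bound. Since $\langle x-\eps z\rangle\le2\langle x\rangle\langle z\rangle$, \eqref{eq:kernel} then gives
\[
|D^jV_\eps*f'(u)|(x)\le K\ell\eps^{-j-b}\langle x\rangle^b .
\]
Taking $j=2$ yields the second bound, and $j=3$ yields the third in cases (G) and (F). In case (C) we write $\nabla\dv v=-\Delta V_\eps*(\nabla u/u)$, whose modulus is at most $K\eps^{-d-3}\sigma^{-1}e^{K\langle x\rangle^p}$. This is at most $e^{\Lambda(x)}$ once the constant in $\Lambda$ is large.
\end{proof}

\section{Uniform estimates for the particle system}\label{sec:estimates}

Let $\mu$ be the empirical measure of $x_1,\dots,x_N$. We write
\[
u=u[\mu],\qquad v=v[\mu],\qquad w=\nabla[f'(u)],\qquad I=\int\nabla u\cdot w\diff x=\frac4m\int|\nabla u^{m/2}|^2\diff x,
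\]
and we add a subscript $t$ when $\mu=\mu_t$. We call $I$ the Fisher information.

For fixed $\eps,\sigma,N$, the function $f'(u(x))$ and its first derivatives in $x,x_1,\dots,x_N$ are $O(\langle x\rangle^b)$, locally uniformly in the positions. This follows from Lemma~\ref{lem:growth}, because $u=\sigma\mn$ outside a compact set in case (C), $|\nabla V|\le2\langle\cdot\rangle V$ in case (G), and $|\nabla V|\le2\alpha V$ in case (F). By the decay of $V$, we may therefore differentiate under the integral sign and integrate by parts below. In particular, the right-hand side of \eqref{eq:ode} is a $C^1$ function of the positions, $I$ is a locally bounded one, and
\begin{equation}\label{eq:identities}
v(y)=-\int w(x)V_\eps(x-y)\diff x,\qquad \dv v(y)=\int w(x)\cdot\nabla V_\eps(x-y)\diff x,\qquad uw=\nabla u^m .
\end{equation}

\subsection{Energy estimate}
The system \eqref{eq:ode} is a gradient flow for the energy $\me[\mu]=\int f(u[\mu])\diff x$.

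\begin{lem}\label{lem:energy}
The system \eqref{eq:ode} has a unique solution on $[0,T]$. If \eqref{eq:close} holds, then
\begin{equation}\label{eq:energy}
\frac1N\sum_{i=1}^N\Big(\sup_{t\le T}|x_i(t)|^2+\int_0^T|\dot x_i|^2\diff t\Big)\le C .
\end{equation}
In particular, $m_2(\mu_t)\le C$ and $d_W^2(\mu_t,\mu_s)\le C|t-s|$.
\end{lem}

\begin{proof}
On the maximal interval of existence, let $M(t)=\frac1N\sum_i\sup_{s\le t}|x_i(s)|^2$ and $A(t)=\frac1N\sum_i\int_0^t|\dot x_i|^2$. We have $\nabla_{x_i}\me=-\frac{1-\sigma}Nv(x_i)$, and $-f(r)\le Cr^\theta$ for some $\theta\in(\frac d{d+2},1)$. By \eqref{eq:power},
\[
(1-\sigma)A(t)=\me[\mu_0]-\me[\mu_t]\le\me[\mu_0]+C(1+M(t))^\theta,\qquad M(t)\le2m_2(\mu_0)+2TA(t).
\]
As $\theta<1$, this bounds $M$ and $A$ in terms of upper bounds for $m_2(\mu_0)$ and $\me[\mu_0]$. So the solution exists on $[0,T]$.

Now assume \eqref{eq:close}. Then $m_2(\mu_0)\le C$, and $\me\le0$ if $m<1$. If $m=1$, we use $u[\mu_0]\le u[\rho_0]+\|\nabla V_\eps\|_\infty\delta\le u[\rho_0]+1$, so that $u[\mu_0]\le2u[\rho_0]$ wherever $u[\mu_0]\ge2$. Jensen's inequality for the convex function $g(r)=2r\log_+(2r)$ gives
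\[
\me[\mu_0]\le\log2+\int g(u[\rho_0])\le\log 2+\int g(\rho_0)+\int g(\mn)\le C.\qedhere
\]
\end{proof}

\subsection{Commutator estimate}
The Fisher information controls both the divergence of the velocity and the error with which the particles solve \eqref{eq:local}.

\begin{lem}\label{lem:holder}
Assume \eqref{eq:close} and let $\mu=\mu_t$ for some $t\in[0,T]$. For a constant $K_0\ge1$,
\begin{equation}\label{eq:div}
\|\dv v\|_{L^q(\mu)}\le K_0\,\eps^{-1}\sqrt I .
\end{equation}
For every $\varphi\in C^2(\Rd)$ with $|\nabla\varphi|\le1$ and bounded Hessian,
\begin{equation}\label{eq:commutator}
\Big|\int\nabla\varphi\cdot v\diff\mu-\int\Delta\varphi\,u^m\diff x\Big|\le C\Big((\eps\|D^2\varphi\|_\infty)^{2/q'}+\sqrt\sigma\Big)\sqrt I .
\end{equation}
\end{lem}

\begin{proof}
Consider the probability measure $\diff\pi(x,y)=V_\eps(x-y)\diff x\diff\mu(y)$. Its first marginal is $V_\eps*\mu\le2u$. We claim that
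\begin{equation}\label{eq:w}
\|w(x)\|_{L^q(\pi)}\le C\sqrt I .
\end{equation}
Indeed $\int u^{2-m}|w|^2=mI$, which settles the case $m=1$. If $m<1$, H\"older's inequality gives $\int u|w|^q\le(mI)^{q/2}(\int u^{\theta_q})^{1-q/2}$, and we use \eqref{eq:power} and \eqref{eq:q}.

By \eqref{eq:identities}, H\"older's inequality and \eqref{eq:kernel},
\[
|\dv v(y)|^q\le K\eps^{-q}\int|w(x)|^qV_\eps(x-y)\diff x .
\]
Integrating against $\mu$ gives \eqref{eq:div}. Again by \eqref{eq:identities}, the difference in \eqref{eq:commutator} equals
\[
\iint(\nabla\varphi(x)-\nabla\varphi(y))\cdot w(x)\diff\pi+\int\nabla\varphi\cdot w\,(u-V_\eps*\mu)\diff x .
\]
For the first term we use H\"older's inequality, \eqref{eq:w} and, since $q'\ge2$,
\[
\iint|\nabla\varphi(x)-\nabla\varphi(y)|^{q'}\diff\pi\le2^{q'-2}\|D^2\varphi\|_\infty^2\,\eps^2m_2(V).
\]
The second term is present only in case (C). There $|u-V_\eps*\mu|=\sigma|\mn-V_\eps*\mu|$ is at most $u$ and has integral at most $2\sigma$. By the Cauchy--Schwarz inequality the term is bounded by $\sqrt{2\sigma I}$.
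\end{proof}

\subsection{Bound on the Fisher information}
The following estimate is the heart of the proof.

\begin{prop}\label{prop:fisher}
If \eqref{eq:close} holds, then $\mi:=\int_0^TI_t\diff t\le C$.
\end{prop}

\begin{proof}
The fields $v_t$ and $Dv_t$ are continuous in $(t,x)$. Let $X_t$ be the flow of $v_t$, and let $\Omega$ be the open set of points whose trajectory exists on $[0,T]$. It contains the initial positions, and $X_t(x_i(0))=x_i(t)$. The map $X_T$ is injective and $C^1$ on $\Omega$, and Liouville's formula reads
\[
S(y):=\int_0^T\dv v_t(X_t(y))\diff t=\log\det DX_T(y),\qquad y\in\Omega .
\]

\noindent\underline{Step 1: reduction to the Jacobian.}
By \eqref{eq:identities}, $\int\dv v\diff\mu=\int w\cdot\nabla(V_\eps*\mu)$. Hence
\[
I=(1-\sigma)\int\dv v\diff\mu+\sigma\int w\cdot\nabla\mn\diff x .
\]
The last term is present only in case (C), and it is at most $\sqrt I\,(\int|\nabla\mn|^2/\mn)^{1/2}$ because $\sigma\mn\le u$. Integration in time gives
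\begin{equation}\label{eq:step1}
\mi\le(1-\sigma)\int S\diff\mu_0+C\sqrt{\mi}.
\end{equation}
Let $\Pi$ be a coupling of $\mu_0$ and $\rho_0$ with $\iint|x-y|^2\diff\Pi=\delta^2$. Put $R=(K_0/\eps)^{q'/2}$ and
\[
E=\Big\{(x,y)\in\operatorname{supp}\mu_0\times\Rd:\ \sup_{t\le T}|X_t(x)|\le R,\ \ |x-y|\le R\delta\Big\}.
\]
We split $\int S\diff\mu_0=\iint S(x)\diff\Pi$ into the integrals over $E^c$ and $E$.

\smallskip
\noindent\underline{Step 2: the pairs outside $E$.}
By \eqref{eq:energy} and Chebyshev's inequality, $\Pi(E^c)\le CR^{-2}$. So \eqref{eq:div} and the choice of $R$ give
\[
\iint_{E^c}S(x)\diff\Pi\le\Pi(E^c)^{1/q'}\int_0^T\|\dv v_t\|_{L^q(\mu_t)}\diff t\le C\sqrt{\mi}.
\]

\noindent\underline{Step 3: the pairs in $E$.}
By Lemma~\ref{lem:growth}, on the closed ball of radius $R+1$ we have $|Dv_t|\le L$ and $|\nabla\dv v_t|\le e^L$, where $L=K\ell\eps^{-\kappa}$. Fix $K_*$ so large that \eqref{eq:close} implies $R\delta\le e^{-L(T+1)}$.

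Let $(x,y)\in E$. As long as $X_t(y)$ stays within distance $1$ of $X_t(x)$, both points lie in that ball, and Gr\"onwall's inequality gives
\[
|X_t(x)-X_t(y)|\le e^{LT}R\delta\le e^{-L}<1 .
\]
So $y\in\Omega$, this bound holds on all of $[0,T]$, and $S(x)\le S(y)+T$. The inequality $\log r\le r$ gives, for $\Pi$-a.e.\ such pair,
\[
S(y)\le\frac{e^{-|X_T(y)|}\det DX_T(y)}{\rho_0(y)}+\log_+\rho_0(y)+|X_T(y)| .
\]
The three terms are nonnegative, and $|X_T(y)|\le|X_T(x)|+1$. We integrate over $E$ and substitute $z=X_T(y)$ in the first term:
\[
\iint_ES(x)\diff\Pi\le T+\int e^{-|z|}\diff z+\int\rho_0\log_+\rho_0\diff y+\int|x|\diff\mu_T+1\le C .
\]

Now \eqref{eq:step1} becomes $\mi\le C+C\sqrt{\mi}$. Since $\mi$ is finite, the claim follows.
\end{proof}

\section{Particle approximation for the heat equation}\label{sec:heat}

For $m=1$ the limit equation is linear, and no compactness is needed.

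\begin{thm}[Particle approximation for $m=1$]\label{thm:heat}
In case \textup{(C)} or \textup{(G)}, let $\rho_0\in\Pt$ have finite entropy and let $\mu_t$ solve \eqref{eq:ode} with initial positions satisfying \eqref{eq:close}. Then
\begin{equation}\label{eq:rate}
\sup_{t\le T}d_1(\mu_t,e^{t\Delta}\rho_0)\le C\big(\eps|\log\eps|+\sqrt\sigma\big).
\end{equation}
\end{thm}

\begin{proof}
Fix $t\le T$ and a $1$-Lipschitz function $\varphi$. For $0\le s\le t$, put $\tau=t-s+\eps^2$ and $\varphi_s=e^{\tau\Delta}\varphi$. Then
\[
|\nabla\varphi_s|\le1,\qquad|D^2\varphi_s|\le C\tau^{-1/2},\qquad|D^3\varphi_s|\le C\tau^{-1},\qquad|\varphi_t-\varphi|\le C\eps .
\]
Since $\partial_s\varphi_s=-\Delta\varphi_s$,
\[
\frac{\diff}{\diff s}\int\varphi_s\diff\mu_s=\Big(\int\nabla\varphi_s\cdot v_s\diff\mu_s-\int\Delta\varphi_s\,u_s\diff x\Big)+\Big(\int\Delta\varphi_s\,u_s\diff x-\int\Delta\varphi_s\diff\mu_s\Big).
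\]
By \eqref{eq:commutator}, the first bracket is at most $C(\eps\tau^{-1/2}+\sqrt\sigma)\sqrt{I_s}$ in modulus. By the definition of $u_s$, the second is at most $C(\eps\tau^{-1}+\sigma\tau^{-1/2})$ in modulus. We have $\int_0^t\tau^{-1}\diff s\le C|\log\eps|$, so Proposition~\ref{prop:fisher} and the Cauchy--Schwarz inequality yield
\[
\Big|\int\varphi_t\diff\mu_t-\int\varphi_0\diff\mu_0\Big|\le C\big(\eps|\log\eps|+\sqrt\sigma\big).
\]
The integral $\int\varphi_0\diff\mu_0$ differs by at most $\delta\le\eps$ from $\int\varphi_0\,\rho_0=\int\varphi_t\,e^{t\Delta}\rho_0$. We replace $\varphi_t$ by $\varphi$ at a cost $C\eps$ and take the supremum over $\varphi$.
\end{proof}

\begin{rem}\label{rem:heat}
Theorem 5.1 of \cite{CESW} asserts narrow convergence for compactly supported $\rho_0$, $p=1$ and $\delta\le1/N$, in two regimes. The first is (C) with $\sigma=\eps$ and $N\simeq\exp(\exp(\eps^{-1/\gamma}))$, $0<\gamma<1$. The second is (G) with $N\simeq\exp(\eps^{-1/\gamma})$, $0<\gamma<\frac14$. Here $\kappa=4$, so \eqref{eq:close} holds for small $\eps$ in both regimes, and \eqref{eq:rate} gives the assertion. In fact the second, smaller choice of $N$ suffices in both. The same is true if $\delta\le N^{-\beta}$ for any fixed $\beta>0$. This matters for $d\ge2$, where $N$ points cannot approximate a density at a rate better than $N^{-1/d}$.
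\end{rem}

\section{Extension to fast diffusion equations}\label{sec:fast}

For $m<1$ we have to pass to the limit in $u^m$. Proposition~\ref{prop:fisher} supplies the compactness.

\begin{thm}[Particle approximation for $m<1$]\label{thm:fast}
In case \textup{(F)}, let $\rho_0\in\Pt$ have finite entropy. For each small $\eps$, let $\mu^\eps_t$ solve \eqref{eq:ode} with initial positions satisfying \eqref{eq:close}. Then $\sup_{t\le T}d_1(\mu_t^\eps,\rho_t)\to0$ as $\eps\to0$, where $\rho$ is the unique weak solution of \eqref{eq:local} with datum $\rho_0$.
\end{thm}

\begin{proof}
Sublevel sets of $m_2$ are compact for $d_1$. By Lemma~\ref{lem:energy} and the Arzel\`a--Ascoli theorem, every sequence $\eps\to0$ has a subsequence, indexed by $n$, along which $\mu^n_t\to\rho_t$ in $d_1$ uniformly in $t$, for some continuous curve $\rho$ starting at $\rho_0$. As $d_1(u^n_t,\mu^n_t)\le C\eps_n$, also $u_t^n\to\rho_t$ narrowly. By Lemma~\ref{lem:unique}, it suffices to show that $\rho$ is a weak solution.

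Fix $t$ and consider any subsequence along which $I^n_t$ is bounded. By \eqref{eq:power}, $(u^n_t)^{m/2}$ is then bounded in $H^1(\Rd)$. The exponent $2/m<2+4/d$ is below the Sobolev exponent, so Rellich's theorem makes $(u_t^n)^{m/2}$ precompact in $L^{2/m}_{\rm loc}$. The narrow limit identifies every limit point. Thus $\rho_t$ has a density, and along the subsequence
\begin{equation}\label{eq:rellich}
(u^n_t)^{m/2}\to\rho_t^{m/2}\quad\text{strongly in }L^{2/m}_{\rm loc}(\Rd)\text{ and weakly in }H^1(\Rd).
\end{equation}
By Fatou's lemma and Proposition~\ref{prop:fisher}, $\int_0^T\liminf_nI^n_t\diff t\le C$. Hence $\rho_t$ has a density for a.e.\ $t$, and $\rho^{m/2}\in L^2(0,T;H^1(\Rd))$.

Let $B$ be a ball and $e_n(t)=\|(u^n_t)^m-\rho_t^m\|_{L^1(B)}\le2|B|^{1-m}$. For every $M>0$, \eqref{eq:rellich} shows that $e_n(t)\mathbf 1_{\{I^n_t\le M\}}\to0$ for a.e.\ $t$. The set $\{t:I^n_t>M\}$ has measure at most $C/M$. Letting $n\to\infty$ and then $M\to\infty$, we get $\int_0^Te_n\diff t\to0$. Finally, \eqref{eq:commutator} and Proposition~\ref{prop:fisher} give, for $\varphi\in C_c^\infty(\Rd)$,
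\[
\int\varphi\diff\mu^n_t-\int\varphi\diff\mu^n_0=\int_0^t\!\!\int\Delta\varphi\,(u^n_s)^m\diff x\diff s+O(\eps_n^{2/q'}),
\]
and each term passes to the limit.
\end{proof}

\begin{rem}\label{rem:fast}
Theorem 6.3 of \cite{CESW} is the case where $\rho_0$ has compact support, $\alpha=\frac1{2(1-m)}>\frac d2+\frac1m$, $\delta\le1/N$ and $N\simeq\exp(\exp(\eps^{-1/\gamma}))$ with $0<\gamma<\frac12$. These hypotheses imply (F) and, for small $\eps$, \eqref{eq:close}. Our velocity $\frac m{1-m}\nabla V_\eps*(V_\eps*\mu)^{m-1}$ is that of the nonlocal equation (NLFDE) in \cite{CESW}. We read the opposite sign in the particle system displayed there as a misprint.
\end{rem}

\section{Nonlocal-to-local limit}\label{sec:nonlocal}

The nonlocal equation was not used above, but its solutions and their limit are now easy to obtain. A weak measure solution of \eqref{eq:nonlocal} is an absolutely continuous curve $\rho:[0,T]\to\Pt$ such that
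\begin{equation}\label{eq:weaknl}
\int\varphi\diff\rho_t-\int\varphi\diff\rho_0=\int_0^t\!\!\int\nabla\varphi\cdot v[\rho_s]\diff\rho_s\diff s\qquad\text{for all }\varphi\in C^1_c(\Rd),\ t\in[0,T].
\end{equation}

\begin{cor}\label{cor:nonlocal}
Assume \textup{(C)}, \textup{(G)} or \textup{(F)}, where in \textup{(C)} we only require $V\in C^1_c(\Rd)$. Then \eqref{eq:nonlocal} has weak measure solutions $\rho^{\eps,\sigma}$ with datum $\rho_0$ and the following properties. If $m=1$, they satisfy \eqref{eq:rate} with $\rho_t^{\eps,\sigma}$ in place of $\mu_t$. If $m<1$, they converge in $d_1$, uniformly in time, to the weak solution of \eqref{eq:local} as $\eps\to0$.
\end{cor}

\begin{proof}
Fix $\eps$ and $\sigma$. In case (C), let $V^n$ be even mollifications of $V$ with uniformly bounded supports, so that $V^n\to V$ in $C^1$. Otherwise let $V^n=V$. Empirical measures are dense in $\Pt$, so there are solutions $\mu^n$ of \eqref{eq:ode} with kernel $V^n$ that satisfy \eqref{eq:close} and $d_W(\mu_0^n,\rho_0)\to0$. The constants $C$ do not depend on $n$, because $m_2(V^n)$ is bounded.

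By \eqref{eq:energy}, a subsequence converges in $d_1$, uniformly in time, to a curve $\rho^{\eps,\sigma}$. This curve is absolutely continuous for $d_W$, since the speeds of the $\mu^n$ are bounded in $L^2(0,T)$. For each $t$ we have $f'(u^n_t)\to f'(u[\rho_t^{\eps,\sigma}])$ pointwise. The first bound of Lemma~\ref{lem:growth} dominates this sequence; in case (C) it involves the kernel only through its supremum. So $v^n_t\to v[\rho^{\eps,\sigma}_t]$ locally uniformly, with local bounds independent of $n$ and $t$, and \eqref{eq:weaknl} passes to the limit.

If $m=1$, so does \eqref{eq:rate}. If $m<1$, choose for each $\eps$ a curve $\mu^n$ within uniform $d_1$-distance $\eps$ of $\rho^{\eps,0}$, and apply Theorem~\ref{thm:fast}.
\end{proof}

These solutions are limits of particle solutions, whereas those of \cite{CESW} come from the JKO scheme. We do not claim that the two always coincide. The nonlocal equation in \cite{CESW} also carries a factor $1-\sigma$. This is the time change $t\mapsto(1-\sigma)t$, which moves the solution by at most $C\sqrt\sigma$ and so preserves \eqref{eq:rate}.

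\begin{rem}[First $\sigma\to0$, then $\eps\to0$]
In case (C), fix $\eps$. The curves $\rho^{\eps,\sigma}$ inherit the bounds of Lemma~\ref{lem:energy} and Proposition~\ref{prop:fisher} by lower semicontinuity. So along a sequence $\sigma\to0$ they converge to a curve $\rho^\eps$ that satisfies \eqref{eq:rate} with $\sigma=0$. With $u=u[\rho^{\eps,\sigma}]$, the right-hand side of \eqref{eq:weaknl} equals
\[
-2\int_0^t\!\!\int\frac{V_\eps*(\rho_s^{\eps,\sigma}\nabla\varphi)}{\sqrt{u_s}}\cdot\nabla\sqrt{u_s}\diff x\diff s .
\]
The gradient converges weakly in $L^2$. The quotient has a fixed compact support and is at most $2\|\nabla\varphi\|_\infty\sqrt u$ in modulus, so it converges boundedly at every point, with limit $0$ where $V_\eps*\rho^\eps=0$. Hence $\rho^\eps$ solves the equation with $\sigma=0$ in this form, as in \cite[Theorems 4.2 and 4.3]{CESW}.
\end{rem}

\appendix
\section{Auxiliary result: uniqueness for fast diffusion}\label{sec:appendix}

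Uniqueness for the fast diffusion equation is classical for strong solutions \cite{HP}. To avoid a discussion of regularity, we prove it directly in the class of Definition~\ref{def:weak}. The method, which is to mollify the solutions and smooth the absolute value, is standard; see \cite{FG} for uniqueness theory under this kind of gradient bound.

\begin{lem}\label{lem:unique}
Let $\frac d{d+2}<m<1$. Two weak solutions $\rho_1,\rho_2$ of \eqref{eq:local} with the same initial datum coincide.
\end{lem}

\begin{proof}
Put $k=2/m$ and $z_i=\rho_i^{m/2}$. Let $\eta$ be the standard mollifier on the unit ball $B_1$, which satisfies $|\nabla\eta|\le C\eta^{1-1/k}$. For $h>0$ set
\[
a_i=\eta_h*\rho_i+h,\qquad P_i=a_i^{-m/2}\,\eta_h*(z_i\nabla z_i),\qquad Q_i=\nabla a_i^{m/2},
\]
so that $\partial_ta_i=2\dv(a_i^{m/2}P_i)$ and $\nabla a_i=k\,a_i^{1-m/2}Q_i$.

\smallskip
\noindent\underline{Step 1: $P_i\to\nabla z_i$ strongly and $Q_i\rightharpoonup\nabla z_i$ weakly in $L^2_{t,x}$ as $h\to0$.}
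We drop the index $i$. The Cauchy--Schwarz and Jensen inequalities give $|P|^2\le\eta_h*|\nabla z|^2$. Moreover $P\to\nabla z$ a.e., where on $\{z=0\}$ we use this bound and the fact that $\nabla z=0$ a.e.\ there. The majorants converge in $L^1$, so the first claim follows.

For the second claim it suffices to show $|Q(x)|^2\le Ch^{-d}\int_{B_h(x)}|\nabla z|^2$. After translating and scaling, this follows from
\[
\Big|\int z^k\,\nabla\eta\Big|\le C\Big(\int\eta z^k\Big)^{1-1/k}\|\nabla z\|_{L^2(B_1)} .
\]
To prove it, let $c=\int\eta z\le(\int\eta z^k)^{1/k}$. By H\"older's inequality, the left-hand side is
\[
\Big|\int(z^k-c^k)\nabla\eta\Big|\le C\int\eta^{1-1/k}(z+c)^{k-1}|z-c|\le C\Big(\int\eta z^k\Big)^{1-1/k}\|z-c\|_{L^k(B_1)}.
\]
Since $k<2+4/d$, the Sobolev--Poincar\'e inequality bounds the last norm by $C\|\nabla z\|_{L^2(B_1)}$.

\smallskip
\noindent\underline{Step 2: $L^1$ estimate.}
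For $0<\lambda\le\frac12$, choose a smooth $\beta$ with $(|r-1|-\lambda)_+\le\beta(r)\le|r-1|$ and $0\le\beta''\le C\lambda^{-1}\mathbf 1_{\{|r-1|\le\lambda\}}$. Let $r_h=a_1/a_2$, which equals $1$ at time $0$. The function $a_2\beta(a_1/a_2)$ has the bounded partial derivatives $\beta'(r_h)$ and $\beta(r_h)-r_h\beta'(r_h)$. Differentiating in time and integrating by parts, we find
\[
\int a_2\,\beta(r_h)\diff x\,\Big|_{t}=-2k\int_0^t\!\!\int\beta''(r_h)\,\big(r_h^{1-m/2}Q_1-r_hQ_2\big)\cdot\big(r_h^{m/2}P_1-r_hP_2\big)\diff x\diff s .
\]
As $h\to0$, $r_h\to r:=\rho_1/\rho_2\in[0,\infty]$ a.e.\ on $\{\rho_1+\rho_2>0\}$. On the complement, $P_1,P_2\to0$ in $L^2$, and we put $r=0$. By Step 1, the right-hand side tends to $-2k\iint\beta''(r)\,\xi\cdot\zeta$, taken over $\{|r-1|\le\lambda\}$, where
\[
\xi=r^{1-m/2}\nabla z_1-r\nabla z_2,\qquad\zeta=r^{m/2}\nabla z_1-r\nabla z_2 .
\]
On this set $-\xi\cdot\zeta\le\frac14|\xi-\zeta|^2\le C\lambda^2|\nabla z_1|^2$. Fatou's lemma on the left-hand side now gives
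\[
\|\rho_1(t)-\rho_2(t)\|_{L^1}\le\lambda+C\lambda\|\nabla z_1\|_{L^2_{t,x}}^2\qquad\text{for a.e. }t.
\]
We let $\lambda\to0$ and use narrow continuity in time.
\end{proof}

\end{document}
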